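# Non-Discriminatory Personalized Pricing: A Proof by One Transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strack and Yang (2025) find the most profitable way to personalize prices when two protected groups must be offered the same price distribution. Their proof solves an optimal transport problem. This paper gives a short, elementary proof. Attach to each price a transfer, which the seller receives when offering that price to one group and pays when offering it to the other. The transfers cancel under every non-discriminatory rule, and for one piecewise linear transfer the Strack–Yang rule is optimal consumer by consumer. The same cancellation determines each group's surplus. The proof covers both parts of the theorem and its extension to general distributions.

## 1 Introduction

**Motivation.** A monopolist who observes each consumer's value would like to charge exactly that value. A ban on disparate impact can prevent this, because equally costly consumers in different protected groups must then be offered the same distribution of prices. Strack and Yang (2025) determine what the seller does instead. Their main theorem gives an explicit optimal rule, built from five cutoffs, and shows that all undominated optimal rules agree on the surplus of each group.

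Their proof first shows that pricing is equivalent to matching consumers across groups. It then constructs a matching, computes its marginals, checks a pair of dual potentials in twenty cases, verifies complementary slackness, and converts the matching back into prices. The claim about surplus takes a further analysis of all optimal matchings.

**Results.** I prove their Theorems 1 and 2 without matching anyone. The constraint says that any bounded function of the price has the same mean in both groups, and I apply this to three functions. The first is a transfer under which the seller can price each consumer separately. Solving that one-consumer problem takes two monotonicity observations and yields the optimality of the rule. The other two functions yield the surplus of the two groups.

Couplings, disintegration and duality theorems are not needed. Beyond basic integration, the proof uses the intermediate value theorem and the fact that $F(v)$ is uniform when $v$ has a continuous distribution function $F$. No result of Strack and Yang is assumed. In particular, I prove that the cutoffs exist and that the rule is feasible.

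**Related Literature.** The model, the cutoffs, the rule and the theorems are due to Strack and Yang (2025). Their paper was revised in May 2026 (Strack and Yang 2026). I have seen only the abstract of the revision, so my numbering and comparisons refer to the 2025 version. For other fairness constraints on pricing, see Kallus and Zhou (2021) and Cohen, Elmachtoub and Lei (2022).

Placing a multiplier on a variable that two populations share is a standard device. It is the price schedule in hedonic markets (Chiappori, McCann and Nesheim 2010) and the transfer in matching for teams (Carlier and Ekeland 2010). It is also used for regression under demographic parity (Chzhen et al. 2020; Chzhen, Hebiri and Taturyan 2024). I obtained the particular transfer below from the dual potentials of Strack and Yang, which turn out to be the values of the two one-consumer problems. The contribution here is that this one function of the price replaces the transport argument, and that two more settle the surplus claim.

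Section 2 sets out the model. Sections 3 and 4 state the theorems, Section 5 explains the argument, and Section 6 concludes. Complete proofs are in the Appendix.

## 2 Model

**Consumer Types.** A consumer has unit demand and a type $(v,c,\theta,r)$. Here $v\ge0$ is her value, $c\in C\subseteq\mathbb R_+$ is the cost of serving her, $\theta\in\{l,h\}$ is her protected group, and $r$ is an independent uniform variable that lets the seller randomize.

**Distribution of Consumer Types.** Most of the analysis takes place at a fixed cost $c$, which I suppress from the notation. At that cost, group $h$ has share $\alpha\in(0,1)$ and group $l$ has share $\beta=1-\alpha$. Write $\mathbb E_\theta$ for expectation given $(c,\theta)$. Values in group $\theta$ have distribution $F_\theta$ and density $f_\theta$, and both groups have support $[\underline v,\overline v]$ with $\overline v\le\infty$. Gains from trade are finite, overall and at each cost, so that profits can be compared.

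Let $\Delta=F_l-F_h$. Strack and Yang take $f_h/f_l$ to be increasing, with the densities crossing at a unique point $v^\star$. I use only the following consequence:

> $\Delta$ is strictly increasing on $[\underline v,v^\star]$ and strictly decreasing on $[v^\star,\overline v)$, where $\underline v<v^\star<\overline v$.

The function $\Delta$ is continuous, vanishes outside $(\underline v,\overline v)$, and tends to zero at $\overline v$. Its maximum $\Delta(v^\star)$ is the total variation distance between $F_l$ and $F_h$. Let $\underline\Delta^{-1}$ and $\overline\Delta^{-1}$ be the inverses of its two branches, with values in $[\underline v,v^\star]$ and $[v^\star,\overline v]$. The inverse $F_\theta^{-1}$ takes values in $[\underline v,\overline v]$.

**Pricing Rules.** A pricing rule $p$ assigns a nonnegative price measurably to each type. A consumer buys when $p\le v$. Profit at cost $c$ is
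$$\Pi_c(p)=\beta\,\mathbb E_l\big[(p-c)\mathbf 1\{p\le v\}\big]+\alpha\,\mathbb E_h\big[(p-c)\mathbf 1\{p\le v\}\big],$$
and total profit $\Pi(p)$ is its average over costs.

**Definition 1.** A rule is *non-discriminatory* if, at every cost, its price has the same distribution in the two groups. The set of such rules is $\mathcal D$.

**Consumer Surplus.** Let $CS(c,\theta;p)=\mathbb E_\theta[(v-p)^+]$. A rule in $\mathcal D$ is *undominated* if no rule in $\mathcal D$ weakly raises profit and the average surplus of each group while strictly raising one of the three.

## 3 Optimal Non-Discriminatory Pricing

### 3.1 Optimal Pricing with a Transfer

If $p\in\mathcal D$, then
$$\mathbb E_l[g(p)]=\mathbb E_h[g(p)]\qquad\text{for every bounded measurable } g:\mathbb R_+\to\mathbb R. \tag{1}$$
Given a bounded measurable *transfer* $t$, define the seller's adjusted payoffs from offering the price $x$ to a consumer with value $v$:
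$$u_l(v,x)=\beta(x-c)\mathbf 1\{x\le v\}+t(x),\qquad u_h(v,x)=\alpha(x-c)\mathbf 1\{x\le v\}-t(x).$$
By (1), the transfers cancel:
$$\Pi_c(p)=\mathbb E_l[u_l(v,p)]+\mathbb E_h[u_h(v,p)]\qquad\text{for every }p\in\mathcal D. \tag{2}$$
A non-discriminatory rule is therefore optimal if it maximizes $u_\theta(v,\cdot)$ for almost every consumer.

### 3.2 Profit-Maximizing Pricing Rules

The main case is the following.

**Assumption 1.** $F_l(c)<\Delta(v^\star)$ at almost every cost.

**Lemma 1 (Cutoffs).** *If $F_l(c)<\Delta(v^\star)$, there is exactly one vector $\kappa_1\le\kappa_2\le\kappa_3\le\kappa_4<v^\star<\kappa_5$ satisfying*
$$\begin{aligned} q&:=\Delta(\kappa_3)+F_h(\kappa_1)=\Delta(\kappa_4)=\Delta(\kappa_5),\qquad \kappa_2=F_l^{-1}(q),\\ k&:=\kappa_1-c=\beta(\kappa_3-c)=\alpha(\kappa_5-\kappa_4). \end{aligned}\tag{3}$$

Note that $k>0$, so $c<\kappa_1<\kappa_3$. At such a cost, the Strack–Yang rule $p^\star$ charges each consumer her value, with four exceptions:
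$$p^\star=\begin{cases}
\overline\Delta^{-1}\big(q-F_l(v)\big) & \text{(a) if }\theta=l,\ v<\kappa_2,\\
F_h^{-1}\big(F_l(v)-\Delta(\kappa_3)\big) & \text{(b) if }\theta=l,\ \kappa_2\le v<\kappa_3,\\
\underline\Delta^{-1}\big(F_h(v)+\Delta(\kappa_3)\big) & \text{(c) if }\theta=h,\ v<\kappa_1,\\
F_l^{-1}\big(F_h(v)+q\big) & \text{(d) if }\theta=h,\ \kappa_4\le v<\kappa_5,\\
v&\text{otherwise.}
\end{cases}\tag{4}$$
Consumers in (a) and (c) will be priced out, and those in (b) and (d) will receive a discount. Section 4 defines $p^\star$ at the remaining costs.

**Theorem 1 (Strack and Yang).** *Under Assumption 1:*

*(i) The rule $p^\star$ belongs to $\mathcal D$ and maximizes $\Pi$ over $\mathcal D$.*

*(ii) If $p\in\mathcal D$ maximizes $\Pi$ and is undominated, then $CS(c,\theta;p)=CS(c,\theta;p^\star)$ for both groups and almost every $c$. The rule $p^\star$ is itself undominated.*

**Remark 1.** Strack and Yang write "for all $c$" in (ii). For total profit this must be read up to a null set, since changing a rule on a null set of costs affects no average. If optimality and dominance are instead required cost by cost, Proposition 1 below gives the conclusion at every $c$.

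## 4 General Distributions

Consider a cost with $F_l(c)\ge\Delta(v^\star)$, and put
$$m=\max\{c,v^\star\},\qquad s=F_l(c)-\Delta(m)\ge0 .$$
At this cost, define
$$p^\star=\begin{cases}
v&\text{if }v\ge c,\\
c&\text{if }v<c,\ F_\theta(v)\le s,\\
\overline\Delta^{-1}\big(F_l(c)-F_l(v)\big)&\text{if }v<c,\ F_l(v)>s,\ \theta=l,\\
\underline\Delta^{-1}\big(F_h(v)-s+\Delta(c)\big)&\text{if }v<c,\ F_h(v)>s,\ \theta=h.
\end{cases}\tag{5}$$
Up to null sets, this combines the rules that Strack and Yang give for $c<v^\star$ and for $c\ge v^\star$. In the latter case $s=F_h(c)$, and the last line does not arise.

The rule $p^\star$ is jointly measurable. It is built from the measurable maps $(c,x)\mapsto F_\theta(x)$ by inverting continuous monotone functions and locating the unique peak of $\Delta$, and both operations are determined by rational arguments. On null sets of values where a formula gives no finite price, set $p^\star=c$.

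**Theorem 2 (Strack and Yang).** *Both parts of Theorem 1 hold without Assumption 1.*

## 5 A Proof Sketch for Theorems 1 and 2

Both theorems follow by averaging the next statement over costs.

**Proposition 1.** *The rule $p^\star$ is non-discriminatory. For every $c$ and every $p\in\mathcal D$, we have $\Pi_c(p)\le\Pi_c(p^\star)$. If equality holds, then*
$$CS(c,h;p)=CS(c,h;p^\star)\qquad\text{and}\qquad CS(c,l;p)\le CS(c,l;p^\star).$$

Rule (5) extracts all gains from trade, so the work lies with rule (4). There the transfer is
$$t(x)=\begin{cases}
k&x\le c,\\
\beta(\kappa_3-x)&c\le x\le\kappa_3,\\
0&\kappa_3\le x\le\kappa_4,\\
\alpha(x-\kappa_4)&\kappa_4\le x\le\kappa_5,\\
k&x\ge\kappa_5.
\end{cases}\tag{6}$$
Its graph is a valley with a flat floor. The downward slope exactly refunds a discount given to an $l$-consumer, and the upward slope exactly refunds a discount given to an $h$-consumer. A consumer who is priced out receives an offer at which the transfer is best for the seller: on the rim for group $l$, and on the floor for group $h$. The second line of (3) makes $t$ continuous.

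**Lemma 2 (Best Offers).** *Suppose $F_l(c)<\Delta(v^\star)$, let $t$ be given by (6), and let $v\notin\{\kappa_1,\kappa_3\}$. An offer $x$ maximizes $u_l(v,\cdot)$ if and only if one of the following holds:*

- *(L1) $v>\kappa_3$ and $x=v$;*
- *(L2) $v<\kappa_3$ and $c\le x\le v$;*
- *(L3) $v<\kappa_3$, $x>v$ and $x\notin(c,\kappa_5)$.*

*It maximizes $u_h(v,\cdot)$ if and only if one of the following holds:*

- *(H1) $v>\kappa_1$ and $x=v$;*
- *(H2) $\kappa_4\le x\le v\le\kappa_5$;*
- *(H3) $v<\kappa_1$ and $\kappa_3\le x\le\kappa_4$.*

The rule $p^\star$ makes only such offers, so it is optimal by (2). Every other optimal rule must also make only such offers. This restriction, together with two more uses of (1), gives the claims about surplus.

## 6 Conclusion

One transfer turns the non-discrimination constraint into a separate pricing problem for each consumer. The solutions of these problems identify all profit-maximizing rules: in the main case, they are the non-discriminatory rules that almost surely make the offers listed in Lemma 2. The transfer depends on the value distributions only through the cutoffs.

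## Appendix

**Proof of Lemma 1.** The hypothesis forces $c<v^\star$, because $F_l(v^\star)\ge\Delta(v^\star)$. Let $z_0=\max\{c,\underline v\}$. For a trial value $\kappa_3=z\in[z_0,v^\star]$, set
$$\kappa_1=c+\beta(z-c),\qquad q=\Delta(z)+F_h(\kappa_1),$$
$$\kappa_4=\underline\Delta^{-1}\big(\min\{q,\Delta(v^\star)\}\big),\qquad \kappa_5=\kappa_4+\tfrac\beta\alpha(z-c).$$
These are continuous and nondecreasing in $z$, and $q$ is strictly increasing. Hence
$$D(z)=\Delta\big(\max\{\kappa_5,v^\star\}\big)-q$$
is continuous and strictly decreasing.

At $z=v^\star$ we have $q\ge\Delta(v^\star)$, so $D(v^\star)\le0$. If $z_0=c$, then $D(z_0)=\Delta(v^\star)-F_l(c)>0$. If $z_0=\underline v>c$, then $q=0$ at $z_0$, so $D(z_0)\ge0$. Thus $D$ has a unique zero $z$, and $z>c$.

At this zero, $\kappa_4<\kappa_5$ and $\Delta(\kappa_4)=q=\Delta(\max\{\kappa_5,v^\star\})$. If $\kappa_5\le v^\star$, this would give $\kappa_4=v^\star\ge\kappa_5$, a contradiction. So $\kappa_5>v^\star$, whence $q=\Delta(\kappa_5)<\Delta(v^\star)$ and $\kappa_4<v^\star$. With $\kappa_2=F_l^{-1}(q)$, system (3) holds. Since $\kappa_1\le z\le v^\star$, we have
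$$F_l(\kappa_1)\le q\le F_l(z)\qquad\text{and}\qquad\Delta(z)\le q.$$
Applying $F_l^{-1}$ and $\underline\Delta^{-1}$ gives $\kappa_1\le\kappa_2\le z\le\kappa_4$.

Conversely, any solution has $\kappa_3>c$ and $\underline v\le\kappa_2\le\kappa_3\le\kappa_4<v^\star$. It is therefore generated by $z=\kappa_3$ as above, with $D(z)=0$. This proves uniqueness. ∎

**Proof of Lemma 2.** Let
$$A(x)=\beta(x-c)+t(x),\qquad B(x)=\alpha(x-c)-t(x).$$
The slopes of $t$ are $0,-\beta,0,\alpha,0$. So $A$ equals $k$ on $[c,\kappa_3]$ and is strictly increasing elsewhere, while $B$ is constant on $[\kappa_4,\kappa_5]$ and strictly increasing elsewhere. Also $B(x)=x-\kappa_1$ on $[c,\kappa_3]$, so $B$ changes sign at $\kappa_1$.

In group $l$, an accepted offer earns $A(x)\le A(v)$. A rejected offer earns $t(x)\le k$, with equality exactly when $x\notin(c,\kappa_5)$. If $v>\kappa_3$, then $A(v)>k$ and the only best offer is $v$, which is (L1). If $v<\kappa_3$, then $A(v)\le k$ and the rejected offer $\kappa_5$ earns $k$. The best offers are then those that earn $k$, namely (L2) and (L3).

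In group $h$, an accepted offer earns $B(x)\le B(v)$. A rejected offer earns $-t(x)\le0$, with equality exactly when $x\in[\kappa_3,\kappa_4]$. If $v>\kappa_1$, then $B(v)>0$ and the best offers are those with $x\le v$ and $B(x)=B(v)$, namely (H1) and (H2). If $v<\kappa_1$, then $B(v)<0$ and the best offers are (H3). ∎

**Proof of Proposition 1.** Fix $c$. Steps 1–3 treat the case $F_l(c)<\Delta(v^\star)$, and Step 4 treats the other case. Statements about individual consumers hold almost surely. In particular, values equal to a cutoff can be ignored.

*Step 1: Feasibility.* If $H$ is monotone and absolutely continuous on an interval $J$, and mass is spread with unit density over $H(J)$, then $H^{-1}$ carries that mass to the density $|H'|$ on $J$. Each of the four exceptions in (4) has this form, because $F_\theta(v)$ is uniform in group $\theta$. The ranges follow from (3):

| Line | Group | $H$ | Range of the argument of $H^{-1}$ | Prices $J$ | Density |
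|---|---|---|---|---|---|
| (a) | $l$ | $\Delta$ | $[0,\Delta(\kappa_5)]$ | $[\kappa_5,\infty)$ | $f_h-f_l$ |
| (b) | $l$ | $F_h$ | $[F_h(\kappa_1),F_h(\kappa_3)]$ | $[\kappa_1,\kappa_3]$ | $f_h$ |
| (c) | $h$ | $\Delta$ | $[\Delta(\kappa_3),\Delta(\kappa_4)]$ | $[\kappa_3,\kappa_4]$ | $f_l-f_h$ |
| (d) | $h$ | $F_l$ | $[F_l(\kappa_4),F_l(\kappa_5)]$ | $[\kappa_4,\kappa_5]$ | $f_l$ |

Consumers who are charged their value add $f_l$ on $[\kappa_3,\infty)$ in group $l$, and $f_h$ on $[\kappa_1,\kappa_4]\cup[\kappa_5,\infty)$ in group $h$. In each group the total is $f_l$ on $[\kappa_3,\kappa_5]$ and $f_h$ on $[\kappa_1,\kappa_3]\cup[\kappa_5,\infty)$. The two price distributions thus coincide.

*Step 2: Profit.* In line (b) we have $\Delta(v)\le\Delta(\kappa_3)$, so $F_l(v)-\Delta(\kappa_3)\le F_h(v)$ and $p^\star\le v$. In line (d) we have $\Delta(v)\ge q$, so $F_h(v)+q\le F_l(v)$ and again $p^\star\le v$. With the price ranges in the table, lines (a), (b), (c) and (d) therefore satisfy (L3), (L2), (H3) and (H2), respectively. All other consumers satisfy (L1) or (H1).

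By Lemma 2, every $p\in\mathcal D$ has $u_\theta(v,p)\le u_\theta(v,p^\star)$ in both groups. By (2), $\Pi_c(p)\le\Pi_c(p^\star)$, with equality exactly when $p$ almost surely makes the offers listed in Lemma 2.

*Step 3: Surplus.* Suppose that equality holds. For group $h$, take
$$g(x)=(x-\kappa_4)\,\mathbf 1\{\kappa_4\le x<\kappa_5\}.$$
In group $h$ we have $(v-p)^+=g(v)-g(p)$: both sides equal $v-p$ under (H2) and vanish under (H1) and (H3). In group $l$ we have $g(p)=g(v)$: this is clear under (L1), and both sides vanish under (L2) and (L3). By (1),
$$CS(c,h;p)=\mathbb E_h[g(v)]-\mathbb E_l[g(v)].$$
The right side does not depend on $p$, so it equals $CS(c,h;p^\star)$.

For group $l$, take
$$j(x)=(\kappa_2-x)\,\mathbf 1\{x<\kappa_3\}.$$
In group $h$ we have $j(p)=j(v)\mathbf 1\{v>\kappa_1\}$: this is clear under (H1), and both sides vanish under (H2) and (H3). In group $l$,
$$(v-p)^+\le(v-\kappa_2)^+\,\mathbf 1\{v<\kappa_3\}+j(p). \tag{7}$$
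Indeed, under (L1) both sides vanish. Under (L2) the left side is $(v-\kappa_2)+j(p)$. Under (L3) the left side vanishes, and $j(p)\ge0$ because $p\le c<\kappa_2$ or $p\ge\kappa_5$. By (1),
$$CS(c,l;p)\le\mathbb E_l\big[(v-\kappa_2)^+\mathbf 1\{v<\kappa_3\}\big]+\mathbb E_h\big[j(v)\mathbf 1\{v>\kappa_1\}\big].$$
The right side again does not depend on $p$. It is attained by $p^\star$, for which (7) is an equality: both sides are $0$ in line (a) and $v-p^\star$ in line (b). Hence $CS(c,l;p)\le CS(c,l;p^\star)$.

*Step 4: Full extraction.* Now let $F_l(c)\ge\Delta(v^\star)$, so that $p^\star$ is given by (5). Since $F_l(c)-s=\Delta(m)\ge0$ and $F_h(c)-s=\Delta(m)-\Delta(c)\ge0$, the second line of (5) offers the price $c$ to a mass $s$ of each group. In the last two lines, the arguments of the inverses range over $[0,\Delta(m)]$ and $[\Delta(c),\Delta(m)]$. As in Step 1, these lines give the density $f_h-f_l$ on $[m,\infty)$ in group $l$, and $f_l-f_h$ on $[c,m]$ in group $h$. Adding the first line, each group has an atom $s$ at $c$, the density $f_l$ on $[c,m]$, and the density $f_h$ on $[m,\infty)$. So the price distributions coincide.

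Under $p^\star$, consumers with $v\ge c$ pay their value and the others do not buy. Hence $\Pi_c(p^\star)=\mathbb E[(v-c)^+\mid c]$. Every rule $p$ satisfies $(p-c)\mathbf 1\{p\le v\}+(v-p)^+\le(v-c)^+$, and so
$$\Pi_c(p)+\beta\,CS(c,l;p)+\alpha\,CS(c,h;p)\le\Pi_c(p^\star).$$
Thus $\Pi_c(p)\le\Pi_c(p^\star)$, and every rule attaining equality, including $p^\star$, leaves both groups zero surplus. ∎

**Proof of Theorems 1 and 2.** It suffices to prove Theorem 2. Averaging the profit inequality of Proposition 1 over costs gives (i).

For (ii), note that $p^\star\ge c$, so profit and average surplus under $p^\star$ are finite. Let $p\in\mathcal D$ maximize $\Pi$. Then $\Pi_c(p)=\Pi_c(p^\star)$ for almost every $c$. By Proposition 1, at those costs $p$ gives group $h$ the same surplus as $p^\star$ and gives group $l$ no more. If it gives group $l$ strictly less on a set of costs of positive probability, then $p^\star$ dominates $p$. An undominated $p$ therefore has $CS(c,\theta;p)=CS(c,\theta;p^\star)$ for both groups and almost every $c$.

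Finally, a rule dominating $p^\star$ would itself maximize profit. By the same comparison it could not give either group more surplus, so $p^\star$ is undominated. ∎
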